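\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}

\allowdisplaybreaks

\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lspan}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Seq}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}

\swapnumbers \numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Interpolation of compactness]{Side conditions for the\\ interpolation of compactness}
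\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extrapolation of compactness on weighted spaces rests on theorems that interpolate compactness under a side condition on the spaces, and it has recently become known that some such condition is needed. We find the exact condition for the class of discrete interpolation methods, which contains the real, complex, Rademacher and Gaussian methods: they all preserve the compactness of operators into a given endpoint space if and only if this space has the approximation property. The UMD property is not a substitute, since compactness can be lost between couples of subspaces of $\ell^p$. For the complex method alone, we extend the theorem of Cwikel and Kalton beyond UMD spaces: the norm of the Riesz projection with values in $n$-dimensional subspaces may grow like $(\log\log\log n)^a$ for any $a<1$. For general interpolation functors, not even Hilbert spaces at the compact endpoint are enough.
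\end{abstract}

\maketitle

\section{Introduction}

An operator $T:\vec X\to\vec Y$ between Banach couples $\vec X=(X_0,X_1)$ and $\vec Y=(Y_0,Y_1)$ is a linear map $X_0+X_1\to Y_0+Y_1$ such that $\Norm{T}{j}:=\Norm{T}{X_j\to Y_j}<\infty$ for $j=0,1$. We recall a description of interpolation methods that goes back to Peetre \cite{Peetre} and was developed by Cwikel--Kalton--Milman--Rochberg \cite{CKMR} and Lindemulder--Lorist \cite{LL}:

\begin{definition}\label{def:method}
A {\em sequence structure} $\Seq$ assigns to each Banach space $Z$ a Banach space $\Seq(Z)$ of sequences $s=(s_k)_{k\in\Z}$ in $Z$, with a shift-invariant norm, in such a way that
\begin{equation*}
  \sup_k\Norm{s_k}{Z}\leq\Norm{s}{\Seq(Z)}\leq\sum_k\Norm{s_k}{Z},\qquad
  \Norm{(Ss_k)_k}{\Seq(W)}\leq\Norm{S}{Z\to W}\Norm{s}{\Seq(Z)}.
\end{equation*}
A {\em discrete method} is a pair $(\Seq_0,\Seq_1)$ of sequence structures. For $\theta\in(0,1)$ and a sequence $(x_k)$ in $X_0\cap X_1$, let
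\begin{equation*}
  c_j(x_k):=\Norm{(e^{k(j-\theta)}x_k)_k}{\Seq_j(X_j)},\qquad j=0,1.
\end{equation*}
The space $\vec X_\theta$ consists of the sums $x=\sum_kx_k\in X_0+X_1$ for which both numbers are finite, with the norm $\inf\max_jc_j(x_k)$.
\end{definition}

The choice $\Seq_j=\ell^q$ gives the real method. The Fourier coefficients of continuous functions give Calder\'on's complex space $[X_0,X_1]_\theta$, up to an equivalent norm \cite{Cw78}. Unconditional, Rademacher and Gaussian sums give further standard methods.

Suppose that $T:X_1\to Y_1$ is compact. Whether $T:\vec X_\theta\to\vec Y_\theta$ is then compact has been asked since the beginnings of the subject. Calder\'on \cite{C} and Persson \cite{Persson} obtained positive answers when the target couple carries approximations of the identity that are controlled on {\bf both} spaces. No assumption is needed for the real method \cite{CKS,Cw92}. For the complex method, we have the following theorem of Cwikel--Kalton, the case of $Y_1$ being taken from Cwikel--Rochberg:

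\begin{theorem}[\cite{CwKa,CwRo}]\label{thm:CwKa}
Let $T:\vec X\to\vec Y$ be compact from $X_1$ to $Y_1$. If $X_1$ or $Y_1$ has the UMD property, or if $X_0,X_1$ are Banach function lattices over one measure space, then $T:[X_0,X_1]_\theta\to[Y_0,Y_1]_\theta$ is compact for all $\theta\in(0,1)$.
\end{theorem}

This is the abstract tool behind the extrapolation of compactness of Hyt\"onen--Lappas \cite{HL}, who recall the question of whether the side conditions can be dropped. Szwedek \cite{Szwedek} has very recently shown that they cannot, by adapting a construction of Liu--Shen \cite{LS} concerning the approximation property of $H^\infty$. It thus becomes meaningful to ask what the correct side condition is.

Recall that $Y$ has the {\em approximation property} if its identity is a limit of finite rank operators, uniformly on compact sets; no bound on their norms is required. Our main result is the following:

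\begin{theorem}\label{thm:main}
For a Banach space $Y$ and $\theta\in(0,1)$, the following are equivalent:
\begin{enumerate}
  \item\label{it:AP} $Y$ has the approximation property.
  \item\label{it:all} Whenever $Y_1=Y$, the space $Y_0\cap Y_1$ is dense in $Y_1$, and $T:\vec X\to\vec Y$ is compact from $X_1$ to $Y_1$, the operator $T:\vec X_\theta\to\vec Y_\theta$ is compact for {\bf every} discrete method.
\end{enumerate}
\end{theorem}

The density assumption is a normalization, since $\vec Y_\theta$ is built from elements of $Y_0\cap Y_1$. The main part of the theorem is the implication \eqref{it:all}$\Rightarrow$\eqref{it:AP}: {\bf every} space without the approximation property is the endpoint of a counterexample. Its proof is independent of \cite{LS,Szwedek}.

Section \ref{sec:further} contains the statements of two further results, which show that the answer changes if the class of methods is reduced to the complex method (Theorem \ref{thm:complex}) or enlarged to all functors (Theorem \ref{thm:lp}). In Section \ref{sec:main}, Theorems \ref{thm:main} and \ref{thm:complex} are deduced from three propositions, and these are proved in Section \ref{sec:prop}. Sections \ref{sec:lp} and \ref{sec:neither} deal with concrete spaces.

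\subsection*{Notation}
All spaces are complex, and $B_X$ is the closed unit ball of $X$. The value of a constant $C$ may vary from line to line. We write $x\otimes y^*$ for the operator $y\mapsto\pair{y}{y^*}x$. For $u:Y\to X$ of finite rank, $\Norm{u}{\pi}$ is the infimum of $\sum_i\|x_i\|\|y_i^*\|$ over the finite representations $u=\sum_ix_i\otimes y_i^*$, so that $\abs{\tr(Su)}\leq\Norm{S}{X\to Y}\Norm{u}{\pi}$. The circle $\T$ carries its normalized measure. The Riesz projections onto the strictly negative and strictly positive frequencies are denoted by $P$ and $P'$; thus $\int Pf\cdot g=\int f\cdot P'g$.

\section{The complex method and general functors}\label{sec:further}

For a Banach space $Z$, let
\begin{equation*}
  h_n(Z):=\sup\big\{\Norm{P}{L^2(\T;E)\to L^2(\T;E)}:\ E\subset Z,\ \dim E\leq n\big\}.
\end{equation*}
By the theorems of Burkholder and Bourgain (see Chapter 5 of \cite{HNVW}), $Z$ has the UMD property if and only if $\sup_nh_n(Z)<\infty$. This boundedness is more than the complex method needs:

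\begin{theorem}\label{thm:complex}
Let $T:\vec X\to\vec Y$ be compact from $X_1$ to $Y_1$. Suppose that $T:X_1\to Y_1$ factors boundedly through a Banach space $Z$ (for instance $Z=X_1$ or $Z=Y_1$) such that
\begin{equation}\label{eq:growth}
  h_n(Z)=O\big((\log\log\log n)^a\big)\qquad\text{for some }a\in(0,1).
\end{equation}
Then $T:[X_0,X_1]_\theta\to[Y_0,Y_1]_\theta$ is compact for all $\theta\in(0,1)$.
\end{theorem}

There are spaces that satisfy \eqref{eq:growth} and have neither the UMD nor the approximation property; see Section \ref{sec:neither}. Allowing slow growth of a local constant is in the spirit of Johnson--Szankowski \cite{JS}, who deduced the approximation property from slow growth of Euclidean distances.

An interpolation functor $\mathcal F$ is {\em exact of exponent $\theta$} if every $T:\vec X\to\vec Y$ maps $\mathcal F(\vec X)$ to $\mathcal F(\vec Y)$ with norm at most $\Norm{T}{0}^{1-\theta}\Norm{T}{1}^\theta$.

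\begin{theorem}\label{thm:lp}
Let $p\in(2,\infty)$ and $\theta\in(0,1)$. Each of the following occurs for an operator $T:\vec X\to\vec Y$ that is compact at {\bf both} endpoints:
\begin{enumerate}
  \item\label{it:lp} All four endpoint spaces are isometric to subspaces of $\ell^p$, and $T:\vec X_\theta\to\vec Y_\theta$ is not compact for some discrete method.
  \item\label{it:Hilbert} $X_1,Y_1$ are Hilbert spaces, $X_0,Y_0$ are isometric to subspaces of $\ell^p$, and $T:\mathcal F(\vec X)\to\mathcal F(\vec Y)$ is not compact for some exact functor $\mathcal F$ of exponent $\theta$.
\end{enumerate}
\end{theorem}

By \eqref{it:lp}, the UMD case of Theorem \ref{thm:CwKa} does not extend to all discrete methods. By \eqref{it:Hilbert}, Theorem \ref{thm:main} does not extend to all functors.

\begin{remark}
We do not characterize the admissible endpoint spaces for the complex method alone, and we do not claim that the rate in \eqref{eq:growth} is optimal. The discrete method constructed in the proof of Theorem \ref{thm:main} depends on $Y$.
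\end{remark}

\section{Auxiliary results; proofs of Theorems \ref{thm:main} and \ref{thm:complex}}\label{sec:main}

We call a sequence of disjoint finite sets $\Lambda_n\subset\Z$ {\em scattered} if
\begin{equation}\label{eq:scattered}
  \abs{\Lambda_n\cap(\Lambda_{n'}+m)}\leq1\qquad\text{unless }n=n'\text{ and }m=0.
\end{equation}
Such sets can be chosen one after another, with prescribed cardinalities, arbitrarily large gaps and arbitrarily far to the left: it suffices that no positive integer occurs twice as a difference of two elements from the same set. Conversely, \eqref{eq:scattered} implies this last property, so the smallest gap in $\Lambda_n$ tends to infinity. Our counterexamples come from the following criterion:

\begin{proposition}\label{prop:criterion}
Let $T:\vec X\to\vec Y$, and let $(\Lambda_n)$ be scattered. Suppose that there are $x_k\in X_0\cap X_1$ and $z_k\in(Y_0+Y_1)^*$, for $k\in\bigcup_n\Lambda_n$, and a constant $M\geq1$ such that, for $j=0,1$,
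\begin{enumerate}
  \item[(a)] $\Norm{x_k}{X_j}\leq Me^{k(1-j)}$ and $\Norm{z_k}{Y_j^*}\leq Me^{-k(1-j)}$;
  \item[(b)] $\abs{\sum_{k\in\Lambda_n}\pair{Sx_k}{z_k}}\leq M\|S\|$ for all $n$ and all $S:X_j\to Y_j$;
  \item[(c)] $\sum_{k\in\Lambda_n}\pair{Tx_k}{z_k}\to\tau\neq0$, and $\pair{Tx_k}{z_{k'}}=0$ if $k\in\Lambda_n$, $k'\in\Lambda_{l}$ and $l<n$.
\end{enumerate}
Then there is a discrete method for which $T:\vec X_\theta\to\vec Y_\theta$ is not compact for any $\theta\in(0,1)$.
\end{proposition}

\begin{proposition}\label{prop:noAP}
Let $Y$ fail the approximation property. Then there are Banach spaces $X\subset Y\subset Y_0$, with the first inclusion compact and the second continuous, such that the identity $(Y_0,X)\to(Y_0,Y)$ satisfies the assumptions of Proposition \ref{prop:criterion}.
\end{proposition}

For the complex method, we need to know that a function that is almost analytic in the weak sense is close to an analytic one:

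\begin{proposition}\label{prop:analytic}
Let $Z$ satisfy \eqref{eq:growth}, and let $A:X\to Z$ and $B:Z\to Y$ be contractions such that $T=BA$ is compact. For every $\eps\in(0,1)$ there is $\eta>0$ with the following property. Let $F\subset Y$ be a subspace and $f:\T\to B_X$ a continuous function such that
\begin{equation*}
  \sup_{x\in B_X}\dist(Tx,F)\leq\eta,\qquad
  \sup_{y^*\in B_{Y^*}}\Norm{P\pair{Tf}{y^*}}{L^2(\T)}\leq\eta.
\end{equation*}
Then $\Norm{Tf-q}{L^1(\T;Y)}\leq17\eps$ for some analytic polynomial $q$ with coefficients in $F$.
\end{proposition}

The three propositions are proved in Section \ref{sec:prop}. We also need a standard density statement and the periodic form of the complex method.

\begin{lemma}\label{lem:dense}
If $K\subset Y_1$ is compact, then every $y^*\in Y_1^*$ can be approximated uniformly on $K$ by elements of $(Y_0+Y_1)^*$.
\end{lemma}

\begin{proof}
By the Mackey--Arens theorem, $Y_1$ is the dual of $Y_1^*$ with the topology of compact convergence. The restrictions of the elements of $(Y_0+Y_1)^*$ separate the points of $Y_1$, so they are dense in this topology.
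\end{proof}

\begin{theorem}[\cite{C,Cw78}; see also \cite{CwKa}]\label{thm:periodic}
Let $\rho:=e^{\theta-1}$, and consider the Laurent polynomials $f$ with coefficients in $X_0\cap X_1$. They satisfy
\begin{equation}\label{eq:circles}
  \Norm{f(\rho)}{[X_0,X_1]_\theta}\leq C_\theta\Big(\sup_{\abs{z}=1/e}\Norm{f(z)}{X_0}\Big)^{1-\theta}\Norm{f}{L^1(\T;X_1)}^\theta.
\end{equation}
The values $f(\rho)$ of those $f$ with $\Norm{f(z)}{X_j}\leq1$ on $\abs{z}=e^{j-1}$, $j=0,1$, form a set whose closure is a neighbourhood of zero in $[X_0,X_1]_\theta$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:criterion} and \ref{prop:noAP} give \eqref{it:all}$\Rightarrow$\eqref{it:AP}. For the converse, note that shifting a sequence multiplies $c_0$ and $c_1$ by $e^{m\theta}$ and $e^{-m(1-\theta)}$ with an arbitrary $m\in\Z$. Hence
\begin{equation}\label{eq:shift}
  \Big\|\sum_ky_k\Big\|_{\vec Y_\theta}\leq e\,c_0(y_k)^{1-\theta}c_1(y_k)^\theta.
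\end{equation}

Let $T$ be as in \eqref{it:all}, with $\Norm{T}{0}\leq1$, and let $\eps>0$. Choose a finite rank operator $R=\sum_iy_i\otimes y_i^*$ that differs from the identity by less than $\eps$ on the compact set $\overline{T(B_{X_1})}$. By the density assumption and Lemma \ref{lem:dense}, we may take $y_i\in Y_0\cap Y_1$ and $y_i^*\in(Y_0+Y_1)^*$. Then $U:=RT$ maps $X_0+X_1$ to $Y_0\cap Y_1$, with some norm $M$ over which we have no control, and $\Norm{T-U}{1}\leq\eps$. Fix $N\geq1$ such that $M\sum_{k>N}e^{-k(1-\theta)}\leq\eps$.

For the sequences with $c_0,c_1\leq\frac12$, the tuples $(Ux_k)_{\abs{k}\leq N}$ form a bounded set in a finite-dimensional space. We can therefore divide these sequences into finitely many classes so that the difference $(x_k)$ of two sequences from the same class satisfies
\begin{equation*}
  \max_jc_j(x_k)\leq1,\qquad\sum_{\abs{k}\leq N}e^{k(1-\theta)}\Norm{Ux_k}{Y_1}\leq\eps.
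\end{equation*}
We also have $\Norm{Ux_k}{Y_0\cap Y_1}\leq M\min(e^{k\theta},e^{-k(1-\theta)})$. Let
\begin{equation*}
  y_k:=Tx_k-1_{k>N}Ux_k=(T-U)x_k+1_{k\leq N}Ux_k.
\end{equation*}
Estimating the truncated sequences in $\ell^1$, we obtain $c_0(y_k)\leq1+\eps$ from the first expression and $c_1(y_k)\leq3\eps$ from the second. By \eqref{eq:shift},
\begin{equation*}
  \Big\|T\sum_kx_k\Big\|_{\vec Y_\theta}
  \leq\Big\|\sum_ky_k\Big\|_{\vec Y_\theta}+\sum_{k>N}\Norm{Ux_k}{Y_0\cap Y_1}
  \leq e(1+\eps)^{1-\theta}(3\eps)^\theta+\eps.
\end{equation*}
Thus $T$ maps the open ball of radius $\frac12$ in $\vec X_\theta$ to a totally bounded set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
We may assume that $X_0\cap X_1$ is dense in $X_1$, as passing to its closure does not change $[X_0,X_1]_\theta$. After scaling, $\Norm{T}{0}\leq1$ and $T:X_1\to Y_1$ is as in Proposition \ref{prop:analytic}. Given $\eps\in(0,1)$, take $\eta$ from that proposition and let $K:=\overline{T(B_{X_1})}$. Since $K$ is compact, it lies within distance $\eta$ of a finite-dimensional subspace $F\subset Y_0\cap Y_1$. By the Arzel\`a--Ascoli theorem and Lemma \ref{lem:dense}, there is a finite set $\Psi\subset(Y_0+Y_1)^*$ such that each $y^*\in B_{Y_1^*}$ differs on $K$ by at most $\eta/2$ from an element of $\Psi$. The integer $N$ below will be large in terms of $\eps,\eta,F,\Psi$ and $\theta$.

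Let $f=\sum_kx_kz^k$ be normalized as in Theorem \ref{thm:periodic}, so that $\Norm{x_k}{X_0}\leq e^k$ and $\Norm{x_k}{X_1}\leq1$. Write $f=f_0+4f_1$, where $f_0$ is the de la Vall\'ee Poussin mean of $f$ with multiplier $1$ for $\abs{k}\leq N$ and $0$ for $\abs{k}\geq2N$. Then $f_1$ is normalized like $f$ and has no frequencies in $[-N,N]$. For fixed $N$, the vectors $f_0(\rho)$ are bounded in $X_0\cap X_1$. Their images are bounded in $Y_0$ and precompact in $Y_1$, hence precompact in $[Y_0,Y_1]_\theta$ by \eqref{eq:circles} for constant functions. It remains to show that $Tf_1(\rho)$ is small.

The function $g:=z^{-N}f_1$ maps $\T$ to $B_{X_1}$. Its negative frequencies come from the indices $k<-N$, so $\Norm{Pg}{X_0}\leq e^{-N}$ on $\T$. Comparing $y^*\in B_{Y_1^*}$ with an element of $\Psi$, we get
\begin{equation*}
  \Norm{P\pair{Tg}{y^*}}{L^2(\T)}\leq\eta/2+C_\Psi e^{-N}\leq\eta.
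\end{equation*}
Proposition \ref{prop:analytic} provides an $F$-valued analytic polynomial $q$ with
\begin{equation*}
  \Norm{Tf_1-z^Nq}{L^1(\T;Y_1)}\leq17\eps.
\end{equation*}
In particular $\Norm{q}{L^1(\T;Y_1)}\leq18$, and therefore $\Norm{q(z)}{Y_0\cap Y_1}\leq C_{F,\theta}$ for $\abs{z}\leq\rho$. Applying \eqref{eq:circles} to $Tf_1-z^Nq$, we conclude that
\begin{equation*}
  \Norm{Tf_1(\rho)}{[Y_0,Y_1]_\theta}
  \leq C_\theta(1+C_{F,\theta}e^{-N})^{1-\theta}(17\eps)^\theta+C_{F,\theta}\rho^N\leq C\eps^\theta,
\end{equation*}
with $C$ depending only on $\theta$. Hence the set of all $Tf(\rho)$ is totally bounded, and Theorem \ref{thm:periodic} finishes the proof.
\end{proof}

\section{The proofs of Propositions \ref{prop:criterion}, \ref{prop:noAP} and \ref{prop:analytic}}\label{sec:prop}

\subsection{Construction of the method}

The sequence structures below are modelled on the maximal functors of Aronszajn--Gagliardo \cite{AG}.

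\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Let $\Seq_j(Z)$ consist of the sequences for which
\begin{equation*}
  \Norm{s}{\Seq_j(Z)}:=\max\Big\{\sup_k\Norm{s_k}{Z},\ \frac1M\sup_{l,m,S}\Big|\sum_{k\in\Lambda_l}e^{k(1-j)}\pair{Ss_{k+m}}{z_k}\Big|\Big\}
\end{equation*}
is finite, where $m\in\Z$ and $S$ runs over the contractions $Z\to Y_j$. This norm is complete and shift-invariant, and it has the required behaviour under operators. By (a), it is dominated by the $\ell^1$ norm. So $(\Seq_0,\Seq_1)$ is a discrete method. Put
\begin{equation}\label{eq:xiPhi}
  \xi_n:=\sum_{k\in\Lambda_n}e^{-k(1-\theta)}x_k,\qquad
  \Phi_n:=\sum_{k\in\Lambda_n}e^{k(1-\theta)}z_k.
\end{equation}

For this representation of $\xi_n$, the number $c_j$ is the norm of the sequence $s_k=1_{\Lambda_n}(k)e^{-k(1-j)}x_k$, whose entries are bounded by $M$ in $X_j$. If $(l,m)\neq(n,0)$, then the sum in the definition of the norm has at most one non-zero term by \eqref{eq:scattered}. If $(l,m)=(n,0)$, it is the sum in (b). Thus $\Norm{\xi_n}{\vec X_\theta}\leq M$.

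If $y=\sum_ky_k\in\vec Y_\theta$, then
\begin{equation}\label{eq:diagonals}
  \pair{y}{\Phi_n}=\sum_{m\in\Z}\sum_{k\in\Lambda_n}e^{k(1-\theta)}\pair{y_{k+m}}{z_k}.
\end{equation}
Since $e^{k(1-\theta)}=e^{-m(j-\theta)}e^{k(1-j)}e^{(k+m)(j-\theta)}$, the inner sum is bounded by $Me^{-m(j-\theta)}c_j(y_k)$ for both $j=0,1$. Using $j=1$ for $m\geq0$ and $j=0$ for $m<0$, we see that the $\Phi_n$ are uniformly bounded on $\vec Y_\theta$.

For $y=T\xi_n$, the term $m=0$ in \eqref{eq:diagonals} tends to $\tau$ by (c). The other terms vanish unless $\abs{m}$ is at least the smallest gap in $\Lambda_n$, so their sum tends to zero. Thus $\pair{T\xi_n}{\Phi_n}\to\tau$, whereas $\pair{T\xi_n}{\Phi_l}=0$ for $l<n$. Therefore $(T\xi_n)$ has no Cauchy subsequence in $\vec Y_\theta$.
\end{proof}

\subsection{Construction of the couples}

We first put the failure of the approximation property into a convenient form.

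\begin{lemma}\label{lem:tensors}
Let $Y$ fail the approximation property. Then there are a Banach space $X$ with a compact contractive inclusion into $Y$, a closed subspace $V\subset Y$, functionals $\eta_l\in B_{Y^*}$, $l\geq1$, that separate the points of $V$, and finite rank operators $u_n:Y\to X$ with ranges $E_n\subset V$, such that
\begin{enumerate}
  \item $\Norm{u_n}{\pi}\leq2$ and $\tr u_n\to\tau\neq0$;
  \item $u_n|_{E_n}$ is invertible and diagonalizable;
  \item $u_l$ vanishes on $E_n$ for $l<n$, and $\eta_l$ vanishes on $E_n$ for $l\leq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Grothendieck's criterion (Theorem 1.e.4 in \cite{LT}), there are $y_i\in B_Y$ with $y_i\to0$, $y_i^*\in B_{Y^*}$, and $\lambda_i\geq0$ with $\sum_i\lambda_i\leq1$, such that
\begin{equation*}
  \sum_i\lambda_iy_i\otimes y_i^*=0\ \text{ as an operator},\qquad
  \tau:=\sum_i\lambda_i\pair{y_i}{y_i^*}\neq0.
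\end{equation*}
Let $V$ be the closed span of the $y_i$. It is separable, so suitable $\eta_l$ exist.

Suppose that $u_l$ has been chosen for $l<n$. The conditions $u_ly=0$ $(l<n)$ and $\eta_l(y)=0$ $(l\leq n)$ define a subspace $V_n$ of finite codimension in $V$. Let $Q$ be a bounded projection on $V$ with kernel $V_n$. The operators $\sum_{i\leq N}\lambda_iQy_i\otimes y_i^*$ tend to zero in norm and have bounded rank, so they tend to zero in $\Norm{\cdot}{\pi}$. Take $N=N_n\geq n$ large, and write
\begin{equation*}
  \sum_{i\leq N}\lambda_i(y_i-Qy_i)\otimes y_i^*=\sum_{a=1}^Lw_a\otimes w_a^*
\end{equation*}
with linearly independent $w_a\in V_n$. An arbitrarily small change of the $w_a^*$ gives the matrix $(\pair{w_a}{w_b^*})$ distinct non-zero eigenvalues. The resulting operator $u_n$ satisfies (2) and (3), and we can arrange that
\begin{equation*}
  u_n=\sum_{i\leq N_n}\lambda_iy_i\otimes y_i^*+\sum_i\lambda_{n,i}y_{n,i}\otimes y_{n,i}^*,
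\end{equation*}
where the last sum is finite, $\sum_i\abs{\lambda_{n,i}}\leq1$, $\Norm{y_{n,i}}{Y}\leq1/n$ and $\|y_{n,i}^*\|\leq1$.

All the vectors $y_i$ and $y_{n,i}$ together form a null sequence. Their closed absolutely convex hull is compact and is the unit ball of a Banach space $X$. With this $X$, we have (1).
\end{proof}

The norm at the other endpoint will be obtained by rescaling the eigenvectors of $u_n$. These eigenvectors may be very badly conditioned, so they cannot serve as the vectors $x_k$. The next lemma replaces them by a redundant system that is bounded at both endpoints.

\begin{lemma}\label{lem:frame}
Let $E$ be a normed space with a basis $v_1,\dots,v_L$, and let $\delta>0$. There are $N$, $D$ and $C$ with the following property. For every set $\Lambda$ of $N$ integers with gaps at least $D$, there are an invertible diagonal operator $J$ on $E$ with $\|J\|\leq Ce^{\max\Lambda}$, and $x_k\in E$, $\gamma_k\in E^*$ for $k\in\Lambda$, such that
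\begin{equation*}
  \|x_k\|,\ \|\gamma_k\|,\ \|e^{-k}Jx_k\|,\ \|e^k\gamma_kJ^{-1}\|\leq2,
\end{equation*}
and $R:=I-\sum_{k\in\Lambda}x_k\otimes\gamma_k$ satisfies $\Norm{R}{\pi}\leq\delta$ and $\Norm{JRJ^{-1}}{\pi}\leq\delta$.
\end{lemma}

\begin{proof}
Let $V_a:=\lspan\{v_b:b\leq a\}$ and $W_a:=\lspan\{v_b:b\geq a\}$. By compactness and the Hahn--Banach theorem, there are vectors and functionals of norm one,
\begin{equation*}
  f_a\in V_a,\quad\phi_a\in V_{a-1}^\perp,\qquad g_a\in W_a,\quad\psi_a\in W_{a+1}^\perp,
\end{equation*}
with $\phi_a(f_a)=\psi_a(g_a)=1$. Rescale $v_a$ so that $f_a-v_a\in V_{a-1}$, and define $\kappa_a\neq0$ by $g_a-\kappa_av_a\in W_{a+1}$. If $(v_a^*)$ is the dual basis, then $\phi_a-v_a^*\in V_a^\perp$ and $\psi_a-\kappa_a^{-1}v_a^*\in W_a^\perp$.

The operator $I-\sum_af_a\otimes\phi_a$ is a linear combination of the $v_a\otimes v_b^*$ with $a<b$. Cutting each term into many equal parts, we write it as a finite sum of terms
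\begin{equation*}
  f\otimes\phi,\qquad f\in V_a,\quad\phi\in V_a^\perp,\quad\|f\|,\|\phi\|\leq1.
\end{equation*}
In the same way, $I-\sum_ag_a\otimes\psi_a$ is a finite sum of terms
\begin{equation*}
  g\otimes\psi,\qquad g\in W_{a+1},\quad\psi\in W_{a+1}^\perp,\quad\|g\|,\|\psi\|\leq1.
\end{equation*}
In both cases we call $a\in\{1,\dots,L-1\}$ the level of the term. Let $N$ be $L$ plus the total number of terms. Given $\Lambda$, we select $k_1<\dots<k_L$ in $\Lambda$ and match the remaining elements with the terms, in such a way that the terms of level $a$ are placed between $k_a$ and $k_{a+1}$. Define $Jv_a:=e^{k_a}\kappa_av_a$.

Below, $o(1)$ refers to $D\to\infty$ and is uniform in $\Lambda$. For $k\in\Lambda$, we have
\begin{align*}
  e^{-k}Jv_b&=o(1),& e^{-k}v_b^*J&=o(1)&&\text{if }k_b<k,\\
  e^{k}J^{-1}v_b&=o(1),& e^{k}v_b^*J^{-1}&=o(1)&&\text{if }k_b>k.
\end{align*}
At the position $k$ of a term $f\otimes\phi$, put $x_k:=f$ and $\gamma_k:=\phi$. At the position $k$ of a term $g\otimes\psi$, put $x_k:=e^kJ^{-1}g$ and $\gamma_k:=e^{-k}\psi J$. At $k=k_a$, put
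\begin{equation*}
  x_k:=f_a+e^kJ^{-1}(g_a-\kappa_av_a),\qquad
  \gamma_k:=\phi_a+e^{-k}(\psi_a-\kappa_a^{-1}v_a^*)J.
\end{equation*}
In these three cases, the quadruple $(x_k,\gamma_k,e^{-k}Jx_k,e^k\gamma_kJ^{-1})$ is equal, up to $o(1)$, to
\begin{equation*}
  (f,\phi,0,0),\qquad(0,0,g,\psi),\qquad(f_a,\phi_a,g_a,\psi_a),
\end{equation*}
respectively. This gives the four bounds, as well as $R=o(1)$ and $JRJ^{-1}=o(1)$. It remains to take $D$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:noAP}]
We use the objects of Lemma \ref{lem:tensors}. Give $E_n$ the norm of $X$, and let $\Pi_n$ be the projection of $Y$ onto $E_n$ along $\ker u_n$. We apply Lemma \ref{lem:frame} to $E_n$, with a basis of eigenvectors of $u_n$ and $\delta=1/n$. This produces $J_n$, $R_n$ and $x_k,\gamma_k$ for $k\in\Lambda_n$, and $J_n$ commutes with $u_n$ on $E_n$.

The scattered sets $\Lambda_n$ are chosen inductively, together with numbers $\eps_n>0$, starting from $\eps_1=1$. Given $\eps_n$, we place $\Lambda_n$ so far to the left that $\Norm{J_n\Pi_n}{Y\to Y}\leq\eps_n$, and then put
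\begin{equation*}
  \eps_{n+1}:=\min\Big\{\frac{\eps_n}{2},\frac{e^{\min\Lambda_n}}{8\abs{\Lambda_n}}\Big\}.
\end{equation*}
Define
\begin{equation*}
  Y_0:=(Y/V)\oplus_1\ell^1\oplus_1\ell^1(Y),\qquad
  \iota y:=\big(y+V,\ (\eps_l\eta_l(y))_l,\ (J_l\Pi_ly)_l\big).
\end{equation*}
The map $\iota:Y\to Y_0$ is bounded, and its first two components make it injective. We regard it as an inclusion. Let $i_n:Y\to Y_0$ and $\pi_n:Y_0\to Y$ be the injection and the projection for the $n$th coordinate of $\ell^1(Y)$. By Lemma \ref{lem:tensors}(3),
\begin{equation}\label{eq:tail}
  \Norm{\iota x_k-i_nJ_nx_k}{Y_0}\leq2\sum_{l>n}2\eps_l\leq\frac{e^k}{\abs{\Lambda_n}},\qquad k\in\Lambda_n.
\end{equation}
For $k\in\Lambda_n$, let $z_k:=\gamma_kJ_n^{-1}u_n\pi_n\in Y_0^*$. Its restriction to $Y$ is
\begin{equation*}
  z_k\iota=\gamma_kJ_n^{-1}u_nJ_n\Pi_n=\gamma_ku_n.
\end{equation*}

Condition (a) now follows from Lemma \ref{lem:frame}, \eqref{eq:tail} and $\Norm{u_n}{Y\to X}\leq2$. For $S:X\to Y$, we have
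\begin{equation}\label{eq:traceOne}
  \sum_{k\in\Lambda_n}\pair{Sx_k}{z_k}=\tr\big(S(I-R_n)u_n\big),
\end{equation}
which is bounded by $4\|S\|$. For $S:Y_0\to Y_0$, replacing $\iota x_k$ by $i_nJ_nx_k$ changes the sum in (b) by at most $4\|S\|$, according to \eqref{eq:tail}, and turns it into
\begin{equation*}
  \tr\big(\pi_nSi_n(I-J_nR_nJ_n^{-1})u_n\big).
\end{equation*}
This is again bounded by $4\|S\|$, and (b) follows. When $S$ is the inclusion, \eqref{eq:traceOne} equals $\tr u_n+O(1/n)$ and tends to $\tau$. Since $u_l$ vanishes on $E_n$ for $l<n$, we also have the second part of (c).
\end{proof}

\subsection{Almost analytic functions}

Let $Z$ satisfy \eqref{eq:growth}. We use Bourgain's theorem \cite{Bourgain} in the form that all $\pm1$ transforms of $E$-valued martingales are bounded on $L^2$ by $C\Norm{P}{L^2(\T;E)\to L^2(\T;E)}^2$. For $E=\ell^1_n$, the best bound for these transforms is at least $c\log n$. Hence $Z$ does not contain the spaces $\ell^1_n$ uniformly, and by Pisier's theorem both $Z$ and $Z^*$ have some type $r\in(1,2]$. (See Chapters 4, 5 and 7 of \cite{HNVW} for these facts.) By symmetrization, independent copies $\xi_l$ of a random vector $\xi$ in $Z$ or $Z^*$ then satisfy
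\begin{equation}\label{eq:Maurey}
  \Big\|\frac1m\sum_{l=1}^m\xi_l-\E\xi\Big\|_{L^2}\leq Cm^{-1/r'}\Norm{\xi}{L^2},\qquad r':=\frac{r}{r-1}.
\end{equation}
The next two lemmas are applications of Maurey's sampling method \cite{Pisier}.

\begin{lemma}\label{lem:entropy}
For every $\eps\in(0,1)$ there is $b>1$ with the following property. If $u:\T\to B_Z$ takes at most $n$ values, where $n\geq3$, then $Pu$ is within $\eps$ in $L^1(\T;Z)$ of a function that takes at most $\exp((\log n)^b)$ values. The same holds for $P'$ and $Z^*$.
\end{lemma}

\begin{proof}
Write $u=\sum_{i\leq n}w_i1_{I_i}$ with disjoint sets $I_i$, and let $\sigma:=\sum_i\abs{P1_{I_i}}$. Then $\Norm{\sigma}{L^2}\leq\sqrt n$. Zygmund's estimate $\Norm{P1_I}{L^1}\leq C\abs{I}\log(e/\abs{I})$ and concavity give $\Norm{\sigma}{L^1}\leq C\log n$.

Let $\Sigma$ be the set of all vectors $m^{-1}\sum_{l=1}^m\alpha_lw_{i_l}$, where the $\alpha_l$ belong to a fixed $\eps/3$-net, containing zero, of the disc of radius $3n/\eps$. At each point of $\T$, the vector $Pu$ is the mean of a random vector whose values have the form $\alpha w_i$ with $\abs{\alpha}=\sigma$. By \eqref{eq:Maurey},
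\begin{equation*}
  \dist(Pu,\Sigma)\leq Cm^{-1/r'}\sigma+\eps/3+\sigma1_{\{\sigma>3n/\eps\}}.
\end{equation*}
The integral of the right side is at most $\eps$ for some $m\leq C_\eps(\log n)^{r'}$. Then $\log\abs{\Sigma}\leq C_\eps(\log n)^{r'+1}\leq(\log n)^b$ for large $b$, and we replace $Pu$ by a nearest point of $\Sigma$. The proof for $P'$ and $Z^*$ is the same.
\end{proof}

\begin{lemma}\label{lem:short}
Let $\beta_J$ be the supremum of the norms of $\sum_{i=1}^J\pm(\E_i-\E_{i-1})$ on $L^2(Z)$ and on $L^2(Z^*)$, over all signs and all conditional expectations $\E_0,\dots,\E_J$ with respect to increasing finite partitions. Then $\beta_J=O((\log\log J)^2)$.
\end{lemma}

\begin{proof}
By duality, it is enough to consider $Z$. Let $u_i=\E_iu$ with $\Norm{u}{L^2}\leq1$, and let $m:=\lceil J^{2r'}\rceil$. We label the $m$-ary tree of depth $J$ at random. The root receives a random atom of the first partition. The children of a vertex receive independent atoms of the next partition, distributed conditionally on the label of their parent. For a vertex $t$ of depth $i$, let $\xi(t)$ be the value of $u_i$ on its label, and let $\bar\xi(t)$ be the average of $\xi$ over the leaves below $t$.

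Choose a leaf uniformly, and let $t_0,\dots,t_J$ be the path to it. Then $(\xi(t_i))_i$ has the same law as $(u_i)_i$. For fixed labels, $(\bar\xi(t_i))_i$ is a martingale in a subspace of dimension at most $m^J$, and its last term is $\xi(t_J)$. Its transforms therefore have $L^2$ norm at most $Ch_{m^J}(Z)^2$.

The difference $\bar\xi(t_i)-\xi(t_i)$ is a sum over the depths $l=i,\dots,J-1$. The $l$th term is the average, over the descendants $t$ of $t_i$ at depth $l$, of
\begin{equation*}
  \frac1m\sum_{t'\text{ child of }t}\xi(t')-\xi(t).
\end{equation*}
By \eqref{eq:Maurey}, applied conditionally on the label of $t$, each term has $L^2$ norm at most $Cm^{-1/r'}$. Hence
\begin{equation*}
  \beta_J\leq Ch_{m^J}(Z)^2+CJ^2m^{-1/r'},
\end{equation*}
and the claim follows from \eqref{eq:growth}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:analytic}]
We begin by fixing the parameters. Divide $\overline{T(B_X)}$ into at most $n_0$ Borel sets of diameter at most $\eps$, where $n_0\geq16$. With $b$ from Lemma \ref{lem:entropy}, let
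\begin{equation*}
  n_{j+1}:=n_j\lceil\exp((\log n_j)^b)\rceil^2.
\end{equation*}
Then $\log\log n_{j+1}\leq C\log\log n_j$, so that $\log\log\log n_j=O(j)$ and $h_{n_j}(Z)=O(j^a)$. As $a<1$, Lemma \ref{lem:short} allows us to choose $J$ with
\begin{equation}\label{eq:chooseJ}
  h_{n_{2J}}(Z)\beta_J^2\leq\eps J.
\end{equation}
We put $\eta:=\eps/\sqrt{n_{2J+1}}$.

Let $F$ and $f$ be as in the statement, and let $\Gamma$ be a functional of norm at most one on $L^1(\T;Y)$ that annihilates the $F$-valued analytic polynomials. By the Hahn--Banach theorem, it suffices to show that $\tau:=\Gamma(Tf)$ satisfies $\abs{\tau}\leq16\eps$.

We construct increasing partitions $\mathcal P_j$ of $\T$ with at most $n_j$ atoms, and denote their conditional expectations by $\E_j$. Let $\mathcal P_0$ be the preimage under $Tf$ of the above division. Given $\mathcal P_j$, define $u:=Af$, $u_j:=\E_ju$, and the $\mathcal P_j$-measurable function $v_j:\T\to Z^*$ by
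\begin{equation*}
  \int\pair{w}{v_j}=\Gamma(B\E_jw),\qquad w\in L^1(\T;Z).
\end{equation*}
The values of $u_j$ lie in $A(B_X)$, and those of $v_j$ lie in $B^*(B_{Y^*})$. By Lemma \ref{lem:entropy}, we can choose the refinement $\mathcal P_{j+1}$ so that $Pu_j$ and $P'v_j$ are within $\eps$ in $L^1$ of $\mathcal P_{j+1}$-measurable functions. Thus
\begin{equation}\label{eq:resolved}
  \Norm{\E_kPu_j-Pu_j}{L^1}\leq2\eps,\qquad\Norm{\E_kP'v_j-P'v_j}{L^1}\leq2\eps\qquad(k>j).
\end{equation}

Let $j\leq2J+1$. For $x\in B_X$ and a scalar function $\varphi\in H^2$, the assumption on $F$ gives $\abs{\Gamma(\varphi\,Tx)}\leq\eta\Norm{\varphi}{L^2}$. We apply this, and the assumption on $f$, to each atom of $\mathcal P_j$. Since the square roots of the measures of the atoms have sum at most $\sqrt{n_j}$, we obtain
\begin{equation}\label{eq:weak}
  \abs{\Gamma(B(I-P)u_j)}\leq\eps,\qquad\Big|\int\pair{u}{P'v_j}\Big|\leq\eps.
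\end{equation}
Moreover, $\abs{\Gamma(Bu_j)-\tau}\leq\eps$ by the choice of $\mathcal P_0$.

For $j,k\leq2J+1$, consider the numbers
\begin{equation*}
  M_{j,k}:=\int\pair{Pu_j}{v_k}=\Gamma(B\E_kPu_j)=\int\pair{u}{\E_jP'v_k}.
\end{equation*}
By \eqref{eq:resolved} and \eqref{eq:weak}, the last two expressions show that
\begin{equation*}
  \abs{M_{j,k}-\tau}\leq4\eps\quad\text{if }j<k,\qquad\abs{M_{j,k}}\leq3\eps\quad\text{if }j>k.
\end{equation*}
For $i=1,\dots,J$, let $d_i:=u_{2i}-u_{2i-2}$ and $d_i':=v_{2i+1}-v_{2i-1}$. Then
\begin{equation*}
  \int\pair{Pd_i}{d_i'}=M_{2i,2i+1}-M_{2i,2i-1}-M_{2i-2,2i+1}+M_{2i-2,2i-1}
\end{equation*}
is within $15\eps$ of $\tau$. Both $(d_i)$ and $(d_i')$ are difference sequences of martingales bounded by one, and the $d_i$ take values in a common subspace of dimension at most $n_{2J}$. With independent random signs $\epsilon_i$, it follows that
\begin{equation*}
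  J(\abs{\tau}-15\eps)\leq\Big|\E\int\Big\langle P\sum_{i=1}^J\epsilon_id_i,\sum_{i=1}^J\epsilon_id_i'\Big\rangle\Big|\leq h_{n_{2J}}(Z)\beta_J^2.
\end{equation*}
By \eqref{eq:chooseJ}, this gives $\abs{\tau}\leq16\eps$.
\end{proof}

\section{Subspaces of $\ell^p$}\label{sec:lp}

For Theorem \ref{thm:lp}, we use Davie's form of Enflo's example. The following summarizes the construction in \cite{Davie}:

\begin{theorem}[\cite{Davie}]\label{thm:Davie}
Let $G$ be the disjoint union of sets $G_n$ with $\abs{G_n}=3\cdot2^n$, $n\geq0$, and let $G_{-1}=\varnothing$. There are disjoint index sets $I_n$ with $\abs{I_n}=2^n$, and functions $b_a$ supported on $G_{n-1}\cup G_n$ for $a\in I_n$, with the following properties. The restrictions to $G_n$ of the $b_a$ with $a\in I_n\cup I_{n+1}$ are unimodular and orthogonal. If $Y$ is the closed span of all $b_a$ in $\ell^p(G)$, with coefficient functionals $b_a^*$, and
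\begin{equation*}
  \tr_n(S):=2^{-n}\sum_{a\in I_n}\pair{Sb_a}{b_a^*}
\end{equation*}
for a linear map $S:\lspan\{b_a\}\to Y$, then
\begin{equation*}
  \tr_{n+1}(S)-\tr_n(S)=\frac{1}{\abs{G_n}}\sum_{g\in G_n}(S\phi_g)(g).
\end{equation*}
Here $\phi_g\in\lspan\{b_a\}$ does not depend on $S$, is supported on $G_{n-1}\cup G_n\cup G_{n+1}$, and satisfies $\Norm{\phi_g}{\infty}\leq C(n+1)^{1/2}2^{-n/2}$.
\end{theorem}

Let $X$ be the completion of $\lspan\{b_a\}$ in the norm $\Norm{wf}{\ell^p(G)}$, where $w=n+1$ on $G_n$. The inclusion $X\subset Y$ is compact. As $p>2$, there is $c>0$ such that
\begin{equation}\label{eq:Davie}
  \abs{\tr_{n+1}(S)-\tr_n(S)}\leq Ce^{-cn}\Norm{S}{X\to Y},\qquad\abs{\tr_n(S)}\leq C\Norm{S}{X\to Y}.
\end{equation}
We normalize the $b_a$ in $Y$, which does not change $\tr_n$. Then $\Norm{b_a}{X}\leq n+1$ and $\Norm{b_a^*}{Y^*}\leq2$ for $a\in I_n$. The $b_a^*$ separate the points of $Y$, so we can regard $X$ and $Y$ as spaces of coefficient sequences.

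Choose scattered sets $\Lambda_n=\{k_a:a\in I_n\}$ with $\abs{\Lambda_n}=2^n$, and let $D$ multiply the $a$th coefficient by $e^{k_a}$. In both parts of the theorem, $T$ is the identity on sequences, $X_0:=D^{-1}X$ and $Y_0:=D^{-1}Y$ with the transported norms, and
\begin{equation*}
  x_{k_a}:=2^{-n/2}b_a,\qquad z_{k_a}:=2^{-n/2}b_a^*,\qquad a\in I_n.
\end{equation*}
Since $\tr_n(S)=\tr_n(DSD^{-1})$, the bounds \eqref{eq:Davie} also hold with $\Norm{S}{X_0\to Y_0}$ on the right.

\begin{proof}[Proof of Theorem \ref{thm:lp}]
For \eqref{it:lp}, let $X_1:=X$ and $Y_1:=Y$. In Proposition \ref{prop:criterion}, condition (a) holds because $2^{-n/2}(n+1)$ is bounded, (b) is the second bound in \eqref{eq:Davie}, and (c) holds with $\tau=1$ by biorthogonality.

For \eqref{it:Hilbert}, let $X_1$ and $Y_1$ be the Hilbert spaces of sequences with the orthogonal basis $(b_a)$, where $\Norm{b_a}{X_1}=n+1$ and $\Norm{b_a}{Y_1}=1$ for $a\in I_n$. The inclusion $X_1\subset Y_1$ is compact, and (a) still holds. Define $\xi_n$ and $\Phi_n$ by \eqref{eq:xiPhi}. For a couple $\vec Z$, let $\mathcal F(\vec Z)$ be the space with the norm
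\begin{equation*}
  \Norm{x}{(Z_0,Z_1)_{\theta,\infty}}+\sup\big\{\abs{\pair{Sx}{\Phi_l}}:\ l\geq0,\ S:\vec Z\to\vec Y,\ \Norm{S}{0}^{1-\theta}\Norm{S}{1}^\theta\leq1\big\}.
\end{equation*}
We will twice use the elementary bound
\begin{equation}\label{eq:geometric}
  \sum_{m\in\Z}\min(e^{m\theta}\alpha_0,e^{-m(1-\theta)}\alpha_1)\leq C_\theta\alpha_0^{1-\theta}\alpha_1^\theta.
\end{equation}
Together with (a), it gives $\abs{\pair{y}{\Phi_l}}\leq C\Norm{y}{Y_0}^{1-\theta}\Norm{y}{Y_1}^\theta$, so $\mathcal F(\vec Z)$ contains $Z_0\cap Z_1$. It is then immediate that $\mathcal F$ is an exact functor of exponent $\theta$.

By (a), the $\xi_n$ are bounded in $(X_0,X_1)_{\theta,\infty}$. For $S:\vec X\to\vec Y$, expand
\begin{equation*}
  \pair{S\xi_n}{\Phi_l}=\sum_{k\in\Lambda_n}\sum_{k'\in\Lambda_l}e^{-(k-k')(1-\theta)}\pair{Sx_k}{z_{k'}}.
\end{equation*}
A term with $k-k'=m$ is at most $C\min(e^{m\theta}\Norm{S}{0},e^{-m(1-\theta)}\Norm{S}{1})$. Apart from the case $l=n$, $m=0$, each $m$ occurs at most once, and \eqref{eq:geometric} controls the sum of these terms. The exceptional terms add up to $\tr_n(S)$. We have $\abs{\tr_i(S)}\leq(i+1)\Norm{S}{1}$ for all $i$. Combining this with \eqref{eq:Davie} at the endpoint $0$, we get
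\begin{equation*}
  \abs{\tr_n(S)}\leq C\min\Big\{\Norm{S}{0},\ \inf_{i\geq0}\big((i+1)\Norm{S}{1}+e^{-ci}\Norm{S}{0}\big)\Big\}\leq C\Norm{S}{0}^{1-\theta}\Norm{S}{1}^\theta.
\end{equation*}
Thus the $\xi_n$ are bounded in $\mathcal F(\vec X)$. On the other hand, $\pair{T\xi_n}{\Phi_l}=\delta_{nl}$, so the vectors $T\xi_n$ have mutual distances at least one in $\mathcal F(\vec Y)$.
\end{proof}

\section{A space with neither classical side condition}\label{sec:neither}

To see that \eqref{eq:growth} is strictly weaker than the UMD property, we use the following result of Qiu:

\begin{theorem}[\cite{Qiu}]\label{thm:Qiu}
Let $q\in(2,\infty)$, $E_0^q:=\C$ and $E_{i+1}^q:=\ell^2_2(\ell^q_2(E_i^q))$. Then the UMD constants of $E_i^q$ tend to infinity with $i$.
\end{theorem}

\begin{corollary}
There is a Banach space $Y$, with neither the UMD nor the approximation property, such that the complex method preserves the compactness of $T:X_1\to Y_1$ whenever $X_1=Y$ or $Y_1=Y$. For some other discrete method, this fails with $Y_1=Y$.
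\end{corollary}

\begin{proof}
The lattices $E_i^q$ are $2$-convex and $q$-concave with constants one. Hence
\begin{equation*}
  \|x+y\|^2+\|x-y\|^2\leq2^{2-2/q}(\|x\|^2+\|y\|^2),\qquad x,y\in E_i^q,
\end{equation*}
which becomes the parallelogram law as $q\to2$. Choose integers $m_k$ with $\log\log\log m_k\geq k^2$. By compactness of the family of normed spaces of a given dimension, there is $q_k>2$ such that, for all $i$, every subspace of $E_i^{q_k}$ of dimension at most $m_k$ is $2$-isomorphic to a Hilbert space.

By Theorem \ref{thm:Qiu} and Bourgain's theorem, there is a first space $Z_k$ in the sequence $(E_i^{q_k})_i$ such that $P$ has norm at least $k$ on $L^2(\T;Z_k)$. This norm is at most $2k$, because $E_{i+1}^q$ is $2$-isomorphic to $\ell^2_4(E_i^q)$. The $\ell^2$ sum $Z$ of the spaces $Z_k$ is therefore not a UMD space. Each subspace of $Z$ is contained in the sum of its coordinate projections, so that, for large $n$,
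\begin{equation*}
  h_n(Z)\leq\sup_kh_n(Z_k)\leq2+2(\log\log\log n)^{1/2}.
\end{equation*}
Let $Y$ be the $\ell^2$ sum of $Z$ and Davie's subspace of $\ell^p$, which is a UMD space without the approximation property. Then $Y$ satisfies \eqref{eq:growth}, and the two assertions follow from Theorems \ref{thm:complex} and \ref{thm:main}.
\end{proof}

\end{document}
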